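\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Counting the analogs to de Bruijn sequences at every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(K,L)$ be the number of length-$L$ necklaces on a size-$K$ alphabet in which, for every $m$, each length-$m$ string occurs $\lfloor L/K^m\rfloor$ or $\lceil L/K^m\rceil$ times. When $L$ is a power of $K$, these are the de Bruijn sequences, whose number is classical. Nellore and Ward showed that such necklaces always exist and asked how many there are. We determine $S(K,L)$ for every fixed $K\ge2$ and every $L$ to within a power of $\log L$:
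\[
S(K,L)=\frac{F(K,L)}{L}\,(\log L)^{O(1)},
\]
where $F$ is an explicit product. In particular, $S(2,L)=2^{L/2}L^{-1}(\log L)^{O(1)}$. It follows that one of these necklaces can be drawn exactly uniformly at random in expected polynomial time.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

A \textit{string} is a finite sequence of characters from the alphabet $[K]=\{0,\ldots,K-1\}$. A \textit{necklace} is a string taken up to rotation, and occurrences of a string in a necklace may wrap around. A \textit{de Bruijn sequence} of order $N$ is a necklace in which each length-$N$ string occurs exactly once. Its length is $L=K^N$, and the number of such necklaces is
\begin{equation}\label{eq:classical}
(K!)^{L/K}/L .
\end{equation}
This formula is due to Flye Sainte-Marie \cite{flye} and de Bruijn \cite{debruijn} for $K=2$, and to van Aardenne-Ehrenfest and de Bruijn \cite{best} in general. This paper is about what replaces \eqref{eq:classical} when $L$ is arbitrary.

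\subsection{$P^{(K)}_L$-sequences and tables}

\begin{defn}[$P^{(K)}_L$-sequence \cite{nw}]
A length-$L$ necklace on $[K]$ is a $P^{(K)}_L$-sequence if, for each $m\le L$, every length-$m$ string occurs in it $\lfloor L/K^m\rfloor$ or $\lceil L/K^m\rceil$ times. Write $S(K,L)$ for the number of $P^{(K)}_L$-sequences.
\end{defn}

Nellore and Ward \cite{nw} proved $S(K,L)\ge1$ by giving a linear-time construction. They also computed $S(2,L)$ for $L\le32$, and the first open question of their paper is to find $S(K,L)$ in general. Our answer is stated in terms of small matrices.

\begin{defn}[Table]
For an integer $c\ge0$, a \textit{$c$-table} is a $K\times K$ matrix with total $c$ whose entries are $\lfloor c/K^2\rfloor$ or $\lceil c/K^2\rceil$ and whose row and column sums are $\lfloor c/K\rfloor$ or $\lceil c/K\rceil$. A row or column is \textit{heavy} if its sum exceeds $c/K$ and \textit{light} otherwise. Let $T(c)$ be the number of $c$-tables with a prescribed set of $c\bmod K$ heavy rows and a prescribed set of $c\bmod K$ heavy columns.
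\end{defn}

The number $T(c)$ depends only on $c\bmod K^2$, and $T(c)=c!$ for $c\le K$. It is always positive, since adding $1$ to the cell $(x,\,x+\lfloor x/K\rfloor)\bmod K$ for $x=0,\ldots,c-1$ produces a $c$-table. The values $T(0),\ldots,T(K^2-1)$ are $1,1,2,1$ for $K=2$ and $1,1,2,6,5,5,6,2,1$ for $K=3$.

For $L\ge2$, define $n$ by $K^n<L\le K^{n+1}$. Write $L=q_mK^m+r_m$ with $0\le r_m<K^m$, and set
\begin{equation}\label{eq:F}
F(K,L)=\binom{K}{L\bmod K}\prod_{m=0}^{n}T(q_m)^{K^m-r_m}\,T(q_m+1)^{r_m}.
\end{equation}

\begin{prop}\label{prop:F}
If $L$ is a power of $K$, then $F(K,L)=(K!)^{L/K}$. For every $L\ge2$, $F(2,L)=2^{\lceil L/2\rceil}$.
\end{prop}
\begin{proof}
In the first case, only the factor $m=n$ differs from $1$. For the second, start with the number $L$ and repeatedly split each $c\ge2$ into $\lfloor c/2\rfloor$ and $\lceil c/2\rceil$. The product in \eqref{eq:F} has a factor of $2$ for each split into two odd parts. Such a split lowers the sum of $\lfloor c/2\rfloor$ over the current numbers by one, and any other split preserves that sum. So there are $\lfloor L/2\rfloor$ such splits. The binomial coefficient supplies another factor of $2$ when $L$ is odd.
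\end{proof}

\subsection{Counting $P^{(K)}_L$-sequences vs.\ counting other de Bruijn-like sequences}

Earlier enumerations fall into two groups.
\begin{enumerate}
\item Some families correspond to the Euler circuits of a single explicit graph, and they can be counted exactly by the BEST theorem \cite{best}. These include multi de Bruijn sequences \cite{tesler} and perfect necklaces \cite{perfect}. They also include the words that Fici and Gabory \cite{fici} define through the Burrows--Wheeler transform for lengths divisible by $K$. That family differs from ours: it has one binary member of length $6$, while $S(2,6)=3$.
\item Other families correspond to the circuits of many different graphs. For the generalized de Bruijn words of Gabric, Holub, and Shallit, which include the $P^{(K)}_L$-sequences, \cite{ghs} reports binary computer counts up to length $64$ and notes the lack of an asymptotic expression outside a few simple cases.
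\end{enumerate}
$P^{(K)}_L$-sequences belong to the second group. We know of no previous estimate of $S(K,L)$ for general $L$, even of its exponential growth rate.

Our method builds on several known ideas. Creed and Cryan \cite{creed} counted the Euler circuits of a uniformly random digraph with given degrees. The random graphs arising here are instead subgraphs of a de Bruijn graph, constrained at every string length. We estimate their numbers of spanning trees through return probabilities, as Lyons \cite{lyons} does for undirected graphs. Our estimates for individual tables use the switching method \cite{mckay}, and the same switch is used to connect subgraphs in \cite{ghs}.

\subsection{Our contribution}

\begin{thm}\label{thm:main}
For every $K\ge2$ there is a constant $C$ such that for all $L\ge3$,
\[
\frac{1}{C(\log L)^{C}}\cdot\frac{F(K,L)}{L}\ \le\ S(K,L)\ \le\ C(\log L)^3\cdot\frac{F(K,L)}{L}.
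\]
\end{thm}

By Proposition~\ref{prop:F}, the main term is exactly \eqref{eq:classical} when $L$ is a power of $K$. For $K=2$, the theorem says that the classical count $2^{L/2}/L$ remains correct at \textit{every} length, up to a power of $\log L$.

For larger alphabets, the growth rate can depend on the digits of $L$. Let $\phi$ be the piecewise linear interpolation of $\log T$. Then \eqref{eq:F} and Theorem~\ref{thm:main} give
\[
\log S(K,L)=L\,\Phi(L/K^n)-\log L+O(\log\log L),\qquad \Phi(x)=\sum_{i\ge0}\frac{\phi(K^ix)}{K^ix}.
\]
For example, when $K=3$ the rate $\Phi$ is $\frac13\log6\approx0.597$ at powers of $3$, but $\frac12\log2+\frac16\log6\approx0.645$ at twice those lengths. The polylogarithmic factor in Theorem~\ref{thm:main} is not determined here; see Section~\ref{sec:discussion}.

The proof has three steps. First, the occurrence counts of all strings can be chosen one length at a time, by choosing tables independently. This expresses $LS/F$ as the expected value of a determinant attached to a random Markov chain. Second, that chain always has a spectral gap, so the determinant is governed by closed walks of length $O(\log^3L)$. Third, the closed walks of each such length have bounded expected total weight. The third step is the main one. It rests on a formula for how much of the bias among short strings survives to long ones.

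Section~\ref{sec:count} gives the proof and a uniform sampling algorithm. Section~\ref{sec:discussion} compares the theorem with the known counts and lists open questions.

\section{Counting $P^{(K)}_L$-sequences}\label{sec:count}

\subsection{Additional notation and conventions}

Throughout, $K$ is fixed, and $C$ denotes a positive constant that depends only on $K$ and may change from line to line. Since $S(K,L)\ge1$ \cite{nw}, we may assume $L$ is large. Recall that $K^n<L\le K^{n+1}$.

The letters $a,b$ denote characters, juxtaposition denotes concatenation, and $|\omega|$ is the length of the string $\omega$. A \textit{vertex} is a string of length $n$, and $v^{(m)}$ is the length-$m$ suffix of the vertex $v$. A string $a\omega b$ of length $n+1$ is an \textit{edge} from $a\omega$ to $\omega b$. For a stochastic matrix $Q$, put
\[
\Delta(Q)=-\frac{d}{dz}\det(I-zQ)\Big|_{z=1}.
\]
This is the product of $1-\lambda$ over the eigenvalues $\lambda$ of $Q$, with one copy of $1$ left out. It is also the sum of the principal cofactors of $I-Q$.

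\subsection{The mean table}

Fix a total $c$, row sums $x_a$, and column sums $y_b$. Let $B$ be a uniformly random $c$-table with these sums, and let $\overline B=\E B$. A \textit{switch} replaces a $2\times2$ identity submatrix by the other $2\times2$ permutation matrix, or vice versa.

\begin{lem}\label{lem:mean}
The mean table has the following properties.
\begin{enumerate}
\item There are numbers $\gamma(a)\ge0$, depending only on $c$ and $x_a$, such that $\sum_a\gamma(a)\le1$ and
\begin{equation}\label{eq:mean}
\overline B(a,b)=x_a/K+\gamma(a)\,(y_b-c/K).
\end{equation}
If $K$ divides $c$, then $\gamma(a)=0$.
\item We have $\gamma(a)=1$ if and only if $c=uK^2+\epsilon$ and $x_a=uK+\epsilon$ for some integer $u$ and $\epsilon=\pm1$. Otherwise $\gamma(a)\le\theta$, where $\theta<1$ depends only on $K$.
\item The expected value of each minor of $B$ is the corresponding minor of $\overline B$.
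\end{enumerate}
\end{lem}
\begin{proof}
The law of $B$ is invariant under permuting rows with equal sums or columns with equal sums. If $K$ divides $c$, this gives \eqref{eq:mean} with $\gamma=0$. Otherwise, take a heavy column $b$ and a light column $b'$, and put $\gamma(a)=\overline B(a,b)-\overline B(a,b')$. Then \eqref{eq:mean} holds and $\sum_a\gamma(a)=1$.

Condition on the other columns. The rows in which columns $b$ and $b'$ differ then form a known set $D$ of odd size. The larger entry lies in column $b$ on a uniformly random subset of $D$ of size $(|D|+1)/2$. Hence $\gamma(a)=\E[\one_{a\in D}/|D|]\ge0$. A row is nonconstant exactly when its sum is not divisible by $K$, and it then differs between some heavy column and some light column. By symmetry, when $K\nmid c$,
\begin{equation}\label{eq:positive}
\gamma(a)>0\iff K\nmid x_a .
\end{equation}
So $\gamma(a)=1$ exactly when $x_a$ is the only row sum not divisible by $K$. This is the condition in item 2. The constant $\theta$ exists because $\gamma$ takes finitely many values.

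For item 3, both sides vanish if the minor uses two rows with equal sums or two columns with equal sums. The only remaining minors of size greater than one use a heavy and a light row and a heavy and a light column. By symmetry and bilinearity, we may replace such a minor by a fixed multiple of the determinant of the $2\times2$ matrix of block sums. That matrix has fixed row and column sums, so its determinant is an affine function of one entry and commutes with expectation.
\end{proof}

\begin{lem}\label{lem:top}
Suppose $K\le c\le K^2$, and put $p(a,b)=\overline B(a,b)/x_a$.
\begin{enumerate}
\item The bipartite graph joining row $a$ to column $b$ whenever $\overline B(a,b)>0$ is connected.
\item We have $p(a,b)\le1/x_a$. If column $b$ is light, then $p(a,b)\le1/K$.
\item If $K\ge3$, then $p(a,b)<2/K$.
\end{enumerate}
\end{lem}
\begin{proof}
Here $B$ is a $0$--$1$ matrix with no zero row or column. If the graph were disconnected, switching two $1$s from different components would give a table with a $1$ outside the support of $\overline B$. This proves item 1. Item 2 follows from $\overline B\le1$ and \eqref{eq:mean}.

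For item 3, we may assume that $b$ is heavy and $c=jK+i$ with $1\le i,j\le K-1$. If $a$ is light, then $\gamma(a)\le1/(K-i)$, so $p(a,b)\le1/K+1/(jK)$. When $j=1$, this inequality is strict, because heavy rows have positive $\gamma$ by \eqref{eq:positive}. If $a$ is heavy and $K<2(j+1)$, item 2 suffices.

Finally, suppose $a$ is heavy and $K\ge2(j+1)$. In a table with $B(a,b)=1$, consider the $j+1$ rows having a $1$ in column $b$ and the $j+1$ columns having a $1$ in row $a$. Together they contain at most $2(j+1)^2-(2j+1)$ ones, and strictly fewer if $i=1$. Every other $1$ can be switched with the one at $(a,b)$. So there are at least $j(K-j)+2-(j+1)^2$ such switches. Each table with $B(a,b)=0$ results from at most $(j+1)^2$ of them. Therefore
\[
p(a,b)\le\frac{j+1}{j(K-j)+2}<\frac2K,
\]
where the last step uses $K(j-1)\ge2j^2-2$.
\end{proof}

\subsection{Profiles and determinants}

\begin{defn}[Profile]
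A \textit{profile} assigns to each string $\omega$ of length at most $n+1$ a count $X(\omega)\in\{\lfloor L/K^{|\omega|}\rfloor,\lceil L/K^{|\omega|}\rceil\}$ in such a way that
\[
X(\omega)=\sum_aX(a\omega)=\sum_bX(\omega b)\qquad(|\omega|\le n).
\]
For $|\omega|\le n-1$, the \textit{table of $\omega$} is the matrix with entries $X(a\omega b)$.
\end{defn}

Suppose the counts have been chosen up to length $m+1$, and let $|\omega|=m$. The table of $\omega$ must have row sums $X(a\omega)$ and column sums $X(\omega b)$. Its entries are admissible exactly when it is an $X(\omega)$-table. No further condition links the tables of different strings of length $m$, and precisely $r_m$ of these strings have count $q_m+1$. So the number of ways to continue does not depend on the earlier choices.

A uniformly random profile is therefore obtained by choosing the $L\bmod K$ more frequent characters and then choosing uniformly random tables, in order of increasing length. Since $T(X(v))=X(v)!$ for every vertex $v$,
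\begin{equation}\label{eq:profiles}
F(K,L)=(\text{number of profiles})\cdot\prod_vX(v)!\,.
\end{equation}

From now on, $X$ is a uniformly random profile. For $|\omega|=n-1$, let $\overline X(a\omega b)$ be the entry of the mean table with the row and column sums prescribed for $\omega$. Define a random stochastic matrix on the vertices by
\[
Q(a\omega,\omega b)=\overline X(a\omega b)/X(a\omega).
\]
It has the stationary distribution $\pi(v)=X(v)/L$, which satisfies
\begin{equation}\label{eq:pi}
\tfrac12K^{-n}\le\pi(v)\le2K^{-n}.
\end{equation}
Apply Lemma~\ref{lem:top} to two consecutive steps $v\to v'\to v''$. If $X(v')\ge2$, the second step has probability at most $1/2$. If $X(v')=1$, the first has probability at most $1/K$. Together with item 3 of that lemma, this gives a constant $\rho$ depending only on $K$ such that
\begin{equation}\label{eq:rho}
Q(v,v')Q(v',v'')\le\rho^2,\qquad
\begin{cases}\rho=2^{-1/2}&\text{if }K=2,\\ K^{-1}\le\rho<K^{-1/2}&\text{if }K\ge3.\end{cases}
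\end{equation}
So a prescribed walk of $\ell$ steps has weight at most $\rho^{\ell-1}$, and a closed walk of $k$ steps has weight at most $\rho^k$.

\begin{lem}\label{lem:det}
$\displaystyle S(K,L)=\frac{F(K,L)}{L}\,\E\,\Delta(Q)$.
\end{lem}
\begin{proof}
The $P^{(K)}_L$-sequences with profile $X$ are the Euler circuits of the digraph formed by the edges of count $1$. Indeed, strings longer than $n+1$ then occur at most once, as required. By the BEST theorem \cite{best} and the matrix-tree theorem \cite{tutte}, there are $\tau\prod_v(X(v)-1)!$ such circuits, where $\tau$ is the common value of the principal cofactors of the Laplacian.

Let $Q_X(a\omega,\omega b)=X(a\omega b)/X(a\omega)$. The principal cofactor of $I-Q_X$ at $v$ is $\tau X(v)/\prod_{v'}X(v')$. Summing over $v$ shows that the number of circuits is $L^{-1}\Delta(Q_X)\prod_vX(v)!$. By \eqref{eq:profiles}, $S=FL^{-1}\E\Delta(Q_X)$.

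Now condition on the counts up to length $n$. The tables of the strings of length $n-1$ are independent, and $\det(I-zQ_X)$ is an affine combination of the minors of any one of them. By item 3 of Lemma~\ref{lem:mean}, each table in turn can be replaced by its mean without changing the expectation.
\end{proof}

\begin{lem}\label{lem:gap}
There is an integer $H$ with $1\le H\le Cn^3$ such that, for every profile, $\Delta(Q)>0$ and
\[
\Big|\log\Delta(Q)-\sum_{k=1}^H\frac{1-\tr Q^k}{k}\Big|\le1 .
\]
\end{lem}
\begin{proof}
The functions of $\pi$-mean zero form a $Q$-invariant complement to the constants. Suppose $Qf=\lambda f$, where $f$ has $\pi$-mean zero and $\pi$-variance one. Then
\[
\sum_{v,v'}\pi(v)Q(v,v')\,|f(v')-\lambda f(v)|^2=1-|\lambda|^2 .
\]
By item 1 of Lemma~\ref{lem:top}, each difference $f(\omega b)-\lambda f(a\omega)$ is an alternating sum of at most $2K$ such differences with the same $\omega$ and with positive transition probability. Positive entries of $Q$ are at least $1/C$. So for a uniformly random edge $a\omega b$,
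\[
\E|f(\omega b)-\lambda f(a\omega)|^2\le C(1-|\lambda|^2).
\]
Let $v$ and $v'$ be the two halves of a uniformly random string of length $2n$. Telescoping along its $n$ edges gives
\[
\E|f(v')-\lambda^nf(v)|^2\le Cn^2(1-|\lambda|^2).
\]
As $v$ and $v'$ are independent, the left side is at least the variance of $f$ under the uniform distribution. That variance is at least $1/2$ by \eqref{eq:pi}. Hence $|\lambda|\le1-1/(Cn^2)$.

It follows that $\Delta(Q)=\exp\sum_{k\ge1}(1-\tr Q^k)/k$ and $|1-\tr Q^k|\le Le^{-k/(Cn^2)}$. The terms with $k>Cn^3$ sum to at most $1$ in absolute value when $C$ is large.
\end{proof}

\subsection{A walk in a random profile}

It remains to show that $\E\tr Q^k\le C$ for $k\le H$. Choose a random profile, and run the chain $Q$ from the distribution $\pi$. The walk spells a random string $\xi_1\xi_2\cdots$. For $t\ge n$, its position is the vertex $v_t=\xi_{t-n+1}\cdots\xi_t$.

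We reveal the profile only as the walk needs it. Generate it from independent \textit{seeds}: one seed chooses the frequent characters, and for each $\omega$ one seed chooses the table of $\omega$ given its row and column sums. By induction on length, the table of $\omega$ depends only on the first seed and the seeds of substrings of $\omega$.

Let $\F_t$ be generated by $\xi_1,\ldots,\xi_t$, the first seed, and the seeds of the substrings of $\xi_1\cdots\xi_{t-1}$. These seeds determine the probability of spelling $\xi_1\cdots\xi_t$. So, given $\F_t$, all other seeds remain independent with their original laws. Let $R_t$ be the length of the longest suffix of $\xi_1\cdots\xi_t$ that also occurs in $\xi_1\cdots\xi_{t-1}$. Suffixes longer than $R_t$ have unrevealed seeds.

For a vertex $v$ and $0\le m<n$, let $\gamma_m(v)$ be the number $\gamma$ of Lemma~\ref{lem:mean} for total $X(v^{(m)})$ and row sum $X(v^{(m+1)})$. For $0\le i\le n$, put
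\[
\Gamma_i(v)=\prod_{m=n-i}^{n-1}\gamma_m(v).
\]
This is nonincreasing in $i$, and $\Gamma_i(v_t)$ is $\F_t$-measurable. Summing over the first $i$ characters of $v$, one at a time, gives
\begin{equation}\label{eq:sum}
\sum_v\Gamma_i(v)\le K^{n-i}.
\end{equation}

\begin{lem}\label{lem:bias}
Let $t\ge n$. If $R_t<n-i$, then $\Pr[\xi_{t+1}=b\mid\F_t]\le1/K+\Gamma_i(v_t)$ for every character $b$.
\end{lem}
\begin{proof}
Assume $i\ge1$, and write $v=v_t$. Put
\[
\delta_m=\E[X(v^{(m)}b)\mid\F_t]-X(v^{(m)})/K,
\]
with $\overline X(vb)$ in place of $X(vb)$ when $m=n$. For $n-i\le m<n$, the seed of $v^{(m)}$ is unrevealed. Averaging first over its table and using \eqref{eq:mean} gives $\delta_{m+1}=\gamma_m(v)\delta_m$. Since $\delta_{n-i}\le1$, we get $\delta_n\le\Gamma_i(v)$. The probability in question is $1/K+\delta_n/X(v)$.
\end{proof}

Closed walks of $k$ steps correspond to strings $w\in[K]^k$, repeated periodically. Let $W(w)$ be the product of the transition probabilities around the walk, so that $\tr Q^k=\sum_wW(w)$. Since $\pi\ge1/L$, any property $\mathcal E$ of $w$ and the profile satisfies
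\begin{equation}\label{eq:transfer}
\E\sum_{w\text{ with }\mathcal E}W(w)\le L\Pr\big[\xi_1\cdots\xi_{n+k}\text{ has period }k\text{, and }\xi_1\cdots\xi_k\text{ has }\mathcal E\big].
\end{equation}
On this event, the last $n$ characters copy earlier ones. Copying conditions at positions up to $n$ are handled by \eqref{eq:pi}: conditions at $j$ such positions hold with probability at most $2K^{-j}$, whatever the profile.

Say that $w$ has an \textit{$M$-repeat} if two of the $k$ length-$M$ windows of its periodic extension are equal. We use two observations about the event in \eqref{eq:transfer}.
\begin{enumerate}
\item[(R1)] If $w$ has no $M$-repeat, then $R_{n+k-d}\le\max(M-1,\,n-d)$ for $1\le d\le n$. This is because a repetition of length at least $M$ must be at a distance divisible by $k$.
\item[(R2)] If $w$ has an $M$-repeat, it has a rotation whose first window recurs within distance $k/2$. For that rotation, the first time $t_1$ with $R_{t_1}\ge M$ is at most $M+k/2$. The $M$ characters ending at $t_1$ copy those a fixed distance earlier, and $R_t<M$ for $t<t_1$. Since $W$ is invariant under rotation, we may fix the rotation, $t_1$, and the distance at the cost of a factor $(n+k)^3$.
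\end{enumerate}

\subsection{Closed walks on the binary alphabet}

In this subsection, $K=2$. Call a string \textit{even} or \textit{odd} according to its count. Call a length $m\le n$ \textit{splitting} if the even member of $\{q_m,q_m+1\}$ is $2$ modulo $4$. The length $n$ is always splitting. We have the following facts.
\begin{enumerate}
\item[(B1)] The one-character extensions, on either side, of an even string of length $m$ are odd if $m$ is splitting and even otherwise.
\item[(B2)] Suppose $\omega$, $a\omega$, and $\omega b$ are odd, and $|a\omega|=m$. Then $a\omega b$ is even if $m$ is splitting and odd otherwise. When $m=n$, this means $Q(a\omega,\omega b)=0$.
\end{enumerate}
For (B1), each extension has half the count. For (B2), the other row of the table of $\omega$ has an even sum, so (B1) gives the parity of the other entry in column $b$.

\begin{lem}\label{lem:binary}
Let $s\ge n$ and $\ell\le n$, and let $\eta$ be a length-$\ell$ string determined by $\xi_1\cdots\xi_s$. Suppose that continuing with $\eta$ gives $R_{s+\ell-d}\le n-d/10$ for $1\le d\le\ell$. Then
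\[
\Pr[\xi_{s+1}\cdots\xi_{s+\ell}=\eta\mid\F_s]\le C2^{-\ell}.
\]
\end{lem}
\begin{proof}
Let $A_t$ be the event that the walk follows $\eta$ up to time $t$, and put $Z_t=2^{t-s}\one_{A_t}$. Let $O_t$ be the event that $A_t$ holds and $v_t^{(m)}$ is odd for all $R_t<m\le n$. On $A_t\setminus O_t$, the next character is uniform. This follows from Lemma~\ref{lem:bias} if the even suffix is shorter than $n$, and from $X(v_t)=2$ otherwise. Hence
\begin{equation}\label{eq:super}
\E[Z_{t+1}\mid\F_t]\le Z_t(1+\one_{O_t}).
\end{equation}

List the splitting lengths as $n=m_1>m_2>\cdots$, and append $-1$ to the list. Let $I_h$ be the set of times $t=s+\ell-d$, with $1\le d<\ell$, for which $m_{h+1}\le n-d/10<m_h$. It is an interval of at most $10g$ times, where $g=m_h-m_{h+1}$. For $t\in I_h$, both $R_{t-1}$ and $R_t$ are less than $m_h$ on $A_t$. We show that $O_t$ is possible at only a few times in $I_h$ and is unlikely at each of them.

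\textit{Few times.} Suppose $g\ge3$, and write $x=m_{h+1}+1$ and $y=m_h$. The lengths $x,\ldots,y-1$ are not splitting. By (B1), (B2), and induction, a string with length between $x+1$ and $y$ is odd if and only if all of its substrings of length $x+1$ are odd.

Let $D_t\in\F_{t-1}$ be the event that $v_{t-1}^{(y-1)}$ is odd and $v_{t-1}^{(y)}$ is even. Then $O_t$ implies $D_t$ almost surely: the first condition follows from (B1) and the second from (B2). Suppose $D_t$ and $D_{t'}$ both hold with $0<t'-t\le g-2$. The two odd strings of length $y-1$ then overlap in at least $x$ characters. So every length-$(x+1)$ substring of their union is odd, and $v_{t'-1}^{(y)}$ is odd, a contradiction.

Thus $I_h$ can be cut into at most $20$ intervals, in each of which at most one $D_t$ occurs. If $g\le2$, the same is true with one-element intervals and with $D_t$ the sure event.

\textit{Small probability.} For $3\le j<h$, the event $O_t$ makes $v_t^{(m_j)}$ and $v_t^{(m_j+1)}$ odd. By (B2), $v_{t-1}^{(m_j-1)}$ or $v_{t-1}^{(m_j)}$ is even. By (B1), one of the two is even and has a splitting length. So $O_t$ requires at least $(h-3)/2$ lengths $m$, with $m_h\le m\le n-2$, at which $X(v_{t-1}^{(m)})\equiv2\pmod4$.

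The seeds of these strings are unrevealed in $\F_{t-1}$. Each chooses between two tables, and the two choices give opposite parities to the length-$(m+2)$ suffix prescribed for time $t$. Revealing the seeds in order of length shows
\[
\Pr[O_t\mid\F_{t-1}]\le\varepsilon_h\one_{A_{t-1}\cap D_t},\qquad \varepsilon_h=2^{(3-h)/2}.
\]

\textit{Conclusion.} Write $z_t=\E[Z_t\mid\F_s]$, and consider one of the intervals $[u,u']$ above. By \eqref{eq:super}, each of $z_{u+1},\ldots,z_{u'+1}$ is at most
\[
z_u+2\varepsilon_h\sum_{t=u}^{u'}\E[Z_{t-1}\one_{D_t}\mid\F_s].
\]
The term $t=u$ is at most $z_{u-1}$. The other terms sum to at most $z_u$ by optional stopping, because $Z$ is a supermartingale from time $u$ until some $D_t$ occurs. So the running maximum of $z_t$ grows by a factor of at most $1+4\varepsilon_h$ over the interval. Since $z_s=1$ and $z_{s+1}\le2$,
\[
z_{s+\ell}\le2\prod_{h\ge1}(1+4\varepsilon_h)^{20}\le C. \qedhere
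\]
\end{proof}

\begin{prop}\label{prop:two}
If $K=2$ and $k\le H$, then $\E\tr Q^k\le C$.
\end{prop}
\begin{proof}
Put $M=\lfloor0.9n\rfloor$, and divide the strings $w\in[2]^k$ into cases.

\textit{Case 1: $w$ has no $M$-repeat.} By (R1), Lemma~\ref{lem:binary} applies with $s=\max(k,n)$ and $\ell=\min(k,n)$. The other $n-\ell$ copying conditions are at positions up to $n$. So the probability in \eqref{eq:transfer} is at most $C2^{-n}$, and the contribution is at most $C$.

\textit{Case 2: $w$ has an $M$-repeat and $k\le M$.} Then $w$ is a proper power. There are at most $2^{k/2+1}$ such strings, each of weight at most $2^{-k/2}$ by \eqref{eq:rho}.

\textit{Case 3: $w$ has an $M$-repeat and $k>M$.} Use (R2). By \eqref{eq:pi} and Lemma~\ref{lem:binary}, the $M$ copying conditions ending at $t_1$ hold with probability at most $C2^{-M}$. Periodicity prescribes at least $n/2$ further characters after time $\max(t_1,k,n)$, which by \eqref{eq:rho} have conditional probability at most $C2^{-n/4}$. The contribution is at most $CL(n+k)^32^{-1.15n}\le C$.
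\end{proof}

\subsection{Closed walks on larger alphabets}

In this subsection, $K\ge3$. A bias can now persist for many consecutive steps, so the preceding argument does not apply. We instead cut each closed walk at a vertex whose bias is locally the most persistent. Such vertices are rare, and the strict inequality $\rho<K^{-1/2}$ lets their rarity pay for their bias.

Fix $k\le H$. Since $\tr Q^k\le K^k$, we may assume $k$ is large. Put
\[
\ell=\min(k,n),\qquad M=\lfloor\ell/2\rfloor,\qquad i_0=n-M-2 .
\]
Call a vertex $v$ \textit{tame} if $\Gamma_{i_0}(v)<(\ell+1)^{-2}$. Let $J(v)$ be the largest $i\le\ell$ for which $\Gamma_i(v)\ge(i+1)^{-2}$.

By \eqref{eq:sum}, few vertices have large $J$. When $k<n$, however, closed walks visit only periodic vertices, and we need a separate estimate for those.

\begin{lem}\label{lem:periodic}
Suppose $k<n$, and let $v$ be a fixed vertex on the closed walk of a string $w\in[K]^k$ with no $M$-repeat. Then for every $j$,
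\[
\Pr[v\text{ is tame and }J(v)=j]\le e^{C\log^2(j+2)}\rho^j .
\]
\end{lem}
\begin{proof}
On this event, item 2 of Lemma~\ref{lem:mean} shows that $\gamma_m(v)=1$ for all but at most $C\log(j+2)$ values of $m\in[n-j,n-1]$. There are at most $e^{C\log^2(j+2)}$ choices for the exceptional set. Fix one for which the event is possible. The other values of $m$ form at most $C\log(j+2)$ intervals.

Consider one such interval, with $e\le j\le k$ elements and largest element $y$. Extend it downward as far as possible, to an interval $[x,y]$ on which $\gamma_m(v)=1$. Then $\Gamma_{n-x}(v)\ge(j+1)^{-2}$, so tameness gives $x>M+2$. Because $1\not\equiv-1\pmod K$, the sign $\epsilon$ in Lemma~\ref{lem:mean} is constant on $[x,y]$. So there is an integer $u$ such that
\[
X(v^{(m)})=uK^{y+2-m}+\epsilon\qquad(x\le m\le y+1).
\]
Define
\[
L'=\epsilon(L-uK^{y+2}),\qquad Y(\omega)=\epsilon\big(X(\omega)-uK^{y+2-|\omega|}\big)\quad(|\omega|\le y+1).
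\]
Each $Y(\omega)$ is the floor or ceiling of $L'/K^{|\omega|}$. From $Y(v^{(x)})=1$ we get $0<L'<2K^x$ and hence $Y\ge0$. In particular, $uK^{y+2}$ is the multiple of $K^{y+2}$ nearest to $L$. Thus $u$, $\epsilon$, and $L'$ depend only on $L$ and $y$. The tables of $Y$ are affine images of those of $X$, so they too are chosen uniformly given their row and column sums.

Since $\gamma_{x-1}(v)<1$, we have $Y(v^{(x-1)})\ge2$, and so $L'>K^{x-1}$. Define $n'$ by $K^{n'}<L'\le K^{n'+1}$. It depends only on $L$ and $y$, and it equals $x-1$ or $x$.

As $Y(v^{(y+1)})=1$, the last $e-1$ substrings of $v$ of length $n'+2$ all have $Y=1$. Assuming $e\ge2$, we bound the probability of this given the counts up to length $n'$. These substrings describe a walk of $e$ edges for the parameter $L'$. The middle strings of those edges have length $n'-1\ge M$, and $e\le k$, so the middle strings are distinct. The $e-1$ interior vertices are distinct for the same reason.

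The edges are therefore present independently, each with the probability given by its mean table. Given the edges, the table of each interior vertex $v'$ is a uniformly random matching of its $Y(v')$ incoming edges to its $Y(v')$ outgoing edges. It makes the required match with probability $1/Y(v')$. So the probability we want is at most a product of $e-1$ consecutive transition probabilities for the parameter $L'$. By \eqref{eq:rho}, it is at most $\rho^{e-2}$. This bound is trivial for $e=1$.

The condition just estimated involves only counts of length at most $y+1$, and the next interval has $n'\ge y+1$. So the bounds for the different intervals multiply. Their product is at most $\rho^{\,j-C\log(j+2)}$, which gives the lemma.
\end{proof}

\begin{prop}\label{prop:three}
If $K\ge3$ and $k\le H$, then $\E\tr Q^k\le C$.
\end{prop}
\begin{proof}
Call $w\in[K]^k$ \textit{regular} if it has no $M$-repeat and every vertex on its closed walk is tame. By \eqref{eq:sum}, at most $(\ell+1)^2K^{M+2}$ vertices are not tame.

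\textit{Case 1: $w$ is not regular and $k\le n$.} After rotating as in (R2), an $M$-repeat determines $M$ characters of $w$ from earlier ones. So at most $k^2K^{k-M}$ strings have an $M$-repeat. Also, each vertex lies on the walks of at most $k$ strings. The number of irregular strings is therefore at most $Ck^3K^{k/2}$. They contribute at most $Ck^3(K^{1/2}\rho)^k\le C$.

\textit{Case 2: $w$ is not regular and $k>n$.} If some vertex is not tame, rotate it to the start, at the cost of a factor $k$. The walk starts at such a vertex with probability at most $Cn^2K^{-n/2}$.

If every vertex is tame, use (R2), where now $t_1\le k$. By Lemma~\ref{lem:bias} with $i=i_0$, each step taken from a tame vertex before time $t_1$ produces a given character with probability at most $1/K+n^{-2}$. So the $M$ copying conditions ending at $t_1$ hold, with all vertices tame, with probability at most $CK^{-n/2}$.

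In either situation, the $n$ characters after time $k$ are prescribed, which gives a further factor of $\rho^{n-1}$. The contribution is at most $C(n+k)^3LK^{-n/2}\rho^n$. This is bounded, because $k\le Cn^3$ and $K^{1/2}\rho<1$.

\textit{Case 3: $w$ is regular.} Choose $\alpha\in(0,1)$, depending only on $K$, such that
\begin{equation}\label{eq:alpha}
(K\rho)^{1/(1-\alpha)}<K^{1/2}.
\end{equation}
Let $J_t$ be the value of $J$ at position $t$ of the closed walk, extended periodically. Call $t$ a \textit{peak} if $J_{t-d}\le J_t+\alpha d$ for all $d\ge0$. For any $t$, a position $t'\le t$ maximizing $J_{t'}-\alpha(t-t')$ is a peak, and it satisfies $t-t'\le J_{t'}/\alpha$. So the sum of $1+J_t/\alpha$ over the peaks in one period is at least $k$. Averaging over rotations and applying \eqref{eq:transfer} bounds the contribution of the regular strings by
\begin{equation}\label{eq:peaks}
L\sum_{j\ge0}(1+j/\alpha)\Pr[\mathcal E_j].
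\end{equation}
Here $\mathcal E_j$ is the event that $\xi_1\cdots\xi_{n+k}$ spells a regular closed walk that starts, and ends, at a peak with $J=j$.

First consider the starting vertex. If $k\ge n$, then \eqref{eq:pi} and \eqref{eq:sum} give $\Pr[J(v_n)=j]\le2(j+1)^2K^{-j}$. If $k<n$, there are at most $K^k$ possible starting vertices, and we apply \eqref{eq:pi} and Lemma~\ref{lem:periodic} to each. In both situations, $\mathcal E_j$ is contained in an event of $\F_n$ with probability at most
\begin{equation}\label{eq:start}
Ce^{C\log^2(j+2)}K^{-j/2}K^{\ell-n}.
\end{equation}

Next consider the last $\ell$ steps, whose characters are prescribed. Let $t=n+k-d$ with $1\le d\le\ell$. By (R1), Lemma~\ref{lem:bias} applies at time $t$ with $i=\min(i_0,d-1)$. Suppose $d>(j+1)/(1-\alpha)$. Then $\mathcal E_j$ implies $\Gamma_i(v_t)\le d^{-2}$. If $i=i_0$, this is tameness. If $i=d-1$, it holds because $J(v_t)\le j+\alpha d<d-1$.

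The inequality $\Gamma_i(v_t)\le d^{-2}$ is $\F_t$-measurable, so each such step contributes a factor of at most $1/K+d^{-2}$. At most $(j+1)/(1-\alpha)$ final steps remain, and we bound those by \eqref{eq:rho}. Altogether, the last $\ell$ steps contribute at most
\[
CK^{-\ell}(K\rho)^{j/(1-\alpha)}.
\]
Multiplying by \eqref{eq:start} shows that \eqref{eq:peaks} is at most
\[
CLK^{-n}\sum_{j\ge0}(1+j)\,e^{C\log^2(j+2)}\Big(K^{-1/2}(K\rho)^{1/(1-\alpha)}\Big)^j .
\]
This is bounded by \eqref{eq:alpha}.
\end{proof}

\subsection{The count and a sampling algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:det}, we must estimate $\E\Delta(Q)$. Traces of powers of $Q$ are nonnegative, so Lemma~\ref{lem:gap} gives $\Delta(Q)\le CH\le Cn^3$. For the lower bound, combine Jensen's inequality with Lemma~\ref{lem:gap} and Propositions~\ref{prop:two} and~\ref{prop:three}:
\[
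\log\E\Delta(Q)\ \ge\ \E\log\Delta(Q)\ \ge\ -1-\sum_{k=1}^H\frac{\E\tr Q^k}{k}\ \ge\ -C\log n .
\]
Since $n<\log_KL$, the theorem follows.
\end{proof}

The lower bound makes the following procedure efficient.

\medskip
\noindent\textsc{SamplePKL}$(K,L)$:
\begin{enumerate}
\item Choose a uniformly random profile, one table at a time.
\item At each vertex, choose a uniformly random matching of the incoming edges of count $1$ to the outgoing edges of count $1$.
\item If the matchings link all $L$ edges into one circuit, return the necklace it spells. Otherwise start again.
\end{enumerate}

\begin{thm}
For fixed $K$, \textsc{SamplePKL} returns a uniformly random $P^{(K)}_L$-sequence in expected time $L^2(\log L)^{O(1)}$.
\end{thm}
\begin{proof}
By \eqref{eq:profiles}, steps 1 and 2 have $F(K,L)$ equally likely outcomes. Each $P^{(K)}_L$-sequence arises from exactly one of them, so the output is uniform. A round handles $O(L)$ tables and matchings of bounded size. The expected number of rounds is $F(K,L)/S(K,L)$, which is $L(\log L)^{O(1)}$ by Theorem~\ref{thm:main}.
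\end{proof}

\section{Discussion}\label{sec:discussion}

We have extended the classical count of de Bruijn sequences to every length and alphabet size, up to a polylogarithmic factor. Equivalently, the permutation of $L$ edges chosen by \textsc{SamplePKL} is a single cycle with nearly the probability $1/L$ of a uniformly random permutation, although it is balanced at every string length. Table~\ref{tab:ratio} compares the main term with the exact counts from \cite{nw}.

\begin{table}[h]
\centering
\begin{tabular}{@{}rrrcrrr@{}}
\toprule
$L$ & $S(2,L)$ & $LS/F$ & & $L$ & $S(2,L)$ & $LS/F$\\ \midrule
17 & 32 & 1.06 & & 25 & 504 & 1.54\\
18 & 36 & 1.27 & & 26 & 420 & 1.33\\
19 & 68 & 1.26 & & 27 & 1296 & 2.14\\
20 & 57 & 1.11 & & 28 & 1520 & 2.60\\
21 & 138 & 1.42 & & 29 & 2176 & 1.93\\
22 & 123 & 1.32 & & 30 & 2816 & 2.58\\
23 & 252 & 1.42 & & 31 & 4096 & 1.94\\
24 & 378 & 2.21 & & 32 & 2048 & 1.00\\
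\bottomrule
\end{tabular}
\caption{Exact binary counts and their ratios to the main term $2^{\lceil L/2\rceil}/L$.}
\label{tab:ratio}
\end{table}

Several questions remain open.
\begin{enumerate}
\item Can the polylogarithmic factor be replaced by a constant? Table~\ref{tab:ratio} suggests that it can. By Lemma~\ref{lem:gap}, this comes down to how closely $\tr Q^k$ concentrates around $1$. We have proved only that its mean is bounded.
\item Does $LS(K,L)/F(K,L)$ converge along the lengths $L=aK^N$ for fixed $a$? If so, how does the limit depend on the digits of $a$?
\item Can $S(K,L)$ be computed exactly in time polynomial in $L$, and can a uniform $P^{(K)}_L$-sequence be drawn in nearly linear time?
\item What is the analog of Theorem~\ref{thm:main} for the generalized de Bruijn words of \cite{ghs}? Their occurrence counts need not be balanced at short lengths, so the argument leading to the product \eqref{eq:F} does not apply.
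\end{enumerate}

\end{document}
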